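\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\rho}{\varrho}

\begin{document}

\title{A Short Proof of the Picard--Lindel\"of Theorem\\
for Differential Equations with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.} We give a short proof of the theorem of Kalauch,
Picard, Siegmund, Trostorff and Waurick on existence, uniqueness, independence
of the exponential weight and causality for differential equations with memory
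and distributional right-hand side. The Riesz representation theorem replaces
the operator theory of the time derivative. A single application of the
contraction mapping theorem, for the sum of two weights, yields existence and
independence of the weight together, with no appeal to causality.
\end{abstract}

\noindent{\footnotesize\textbf{Mathematics subject classification 2020:}
34K05, 34K30, 34K40, 47H10}

\tableofcontents

\section{Introduction}

Delay equations, integro-differential equations and neutral equations can be
written in the common form
\begin{equation}\label{eq:intro}
  \dot u=F(u),
\end{equation}
where $F$ acts on the whole function $u$ (see \cite{HL} for the classical
theory). Kalauch, Picard, Siegmund, Trostorff and Waurick \cite{KPSTW} pose
\eqref{eq:intro} on the real line, in the $L^2$-space $H_{\rho,0}$ with weight
$e^{-2\rho t}$, and allow $F(u)$ to be a distribution. Their main result is the
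following. The test function spaces $\D$, $\D^+$ and the spaces $H_{\rho,k}$
are recalled in Section~\ref{sec:der}.

\begin{thm}[{\cite[Theorems 3.2, 4.5, 4.6 and 4.8]{KPSTW}}]\label{thm:main}
Let $\rho_0>0$ and $s\in(0,1)$, and let $F$ assign to each $u\in\D$ a linear
functional on $\D^+$. Suppose that for every $\rho>\rho_0$ there is $K>0$ with
\begin{equation}\label{eq:est}
  \abs{F(0)(\psi)}\le K\abs{\psi}_{-\rho,1},\qquad
  \abs{F(u)(\psi)-F(w)(\psi)}\le s\,\abs{\psi}_{-\rho,1}\abs{u-w}_{\rho,0}
\end{equation}
for all $u,w\in\D$ and $\psi\in\D^+$. Let $\rho>\rho_0$, and let
$F_\rho:H_{\rho,0}\to H_{\rho,-1}$ be the continuous extension of $F$. Then:
\begin{enumerate}[(a)]
\item There is exactly one $u\in H_{\rho,0}$ with
  $\partial_{0,\rho}u=F_\rho(u)$ in $H_{\rho,-1}$.
\item The function $u$ does not depend on $\rho$.
\item The mapping $\partial_{0,\rho}^{-1}F_\rho$ is causal.
\item Let $G$ satisfy the same hypotheses and let $a\in\R$. If
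  $\partial_{0,\rho}^{-1}F_\rho(v)=\partial_{0,\rho}^{-1}G_\rho(v)$ on
  $\R_{<a}$ for all $v\in H_{\rho,0}$, then the solutions for $F$ and $G$
  agree on $\R_{<a}$.
\end{enumerate}
\end{thm}

The use of exponential weights goes back to Morgenstern \cite{Mor}. The proof
in \cite{KPSTW} first shows that the derivative has a bounded inverse on
$H_{\rho,0}$, by way of the Fourier--Laplace transform and the spectrum of
skew-selfadjoint operators. It then imports the theory of Sobolev chains from
\cite{PM} and applies the contraction mapping theorem. Picard, Trostorff and
Waurick \cite{PTW} treat Banach spaces. They obtain the inverse from Young's
inequality, construct the extrapolation space as a completion and identify it
with a dual space. In both papers (b) is deduced from (c): the solutions are
cut off at a finite time, the extensions of $F$ for different weights are
compared on the truncated functions, and a further contraction estimate is
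made. The textbook account \cite[Section 4.2]{STW}, on which current work such
as \cite{Aig} builds, also starts from the bounded inverse and concerns
right-hand sides with values in $H_{\rho,0}$.

Two observations make most of this unnecessary. First, \eqref{eq:est} measures
$\psi$ only through $\psi'$. The Riesz representation theorem therefore gives
a function $Pu$ with
\[
  F(u)(\psi)=-\int_\R\langle (Pu)(t),\psi'(t)\rangle\,dt,
\]
and \eqref{eq:intro} becomes $u=Pu$. We never need to know that the derivative
is invertible as an operator in $H_{\rho,0}$. Second, the Lipschitz condition
now reads
\[
  \int_\R\abs{Pu-Pw}^2\,\omega\,dt\le s^2\int_\R\abs{u-w}^2\,\omega\,dt,
  \qquad \omega(t)=e^{-2\rho t},
\]
and this inequality is \emph{linear in $\omega$}. So it holds for
$\omega(t)=e^{-2\rho t}+e^{-2\eta t}$ too, and the fixed point for this weight
solves the equation for $\rho$ and for $\eta$ at once. Thus (b) comes with (a).
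It needs neither causality nor truncation, and it holds even for non-causal
equations.

Several ingredients are not new. The contraction argument, the formula
\eqref{eq:prim} for the primitive of a functional, and the idea of proving (c)
by letting the weight tend to infinity all come from \cite{KPSTW}; see also
\cite[Lemma 4.2.5]{STW}. We only shorten the last argument, by perturbing with
a test function instead of approximating a sharp cut-off. Lemma~\ref{lem:der}
is a direct proof of the one duality statement we need, which is contained in
\cite[Theorem 2.8]{KPSTW} and \cite[Section 2.1]{PTW}. Working in the
intersection of two spaces is a familiar way to prove persistence of
regularity, but we have not seen it used for Theorem~\ref{thm:main}.

Section~\ref{sec:der} contains the definitions and the lemma. Parts (a) and (b)
are proved in Section~\ref{sec:sol}, parts (c) and (d) in
Section~\ref{sec:caus}. Section~\ref{sec:app} gives examples and is not used
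in the proof. Beyond integration theory we use three standard facts: the Riesz
representation theorem; the unique extension, with the same constant, of a
Lipschitz map from a dense subset into a complete space; and the existence of a
fixed point for a strict contraction of a Banach space.

Throughout, $H$ is a real or complex Hilbert space with norm $\abs{\cdot}$ and
inner product $\langle\cdot,\cdot\rangle$, linear in the second argument.
Functions take values in $H$ and are identified if they agree almost
everywhere. Numbered results of \cite{KPSTW} refer to the arXiv version.

\section{The Time Derivative by Duality}\label{sec:der}

For a continuous weight $\omega:\R\to\R_{>0}$, let $L^2(\omega)$ be the Hilbert
space of strongly measurable $u$ with $\int_\R\abs{u}^2\omega\,dt<\infty$. The
space $\D$ of smooth functions with compact support is dense in $L^2(\omega)$.
Likewise, the elements of $\D$ supported in $\R_{>a}$ are dense among the
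elements of $L^2(\omega)$ that vanish on $\R_{<a}$.

\begin{defn}
For $\rho\in\R$ let $H_{\rho,0}:=L^2(e^{-2\rho t})$, with norm
$\abs{\cdot}_{\rho,0}$, and write
\[
  \langle u,\phi\rangle_{0,0}:=\int_\R\langle u(t),\phi(t)\rangle\,dt
  \qquad(u\in H_{\rho,0},\ \phi\in H_{-\rho,0}).
\]
For $\rho>0$ let $H_{-\rho,1}$ consist of those $\psi\in H_{-\rho,0}$ whose
distributional derivative $\psi'$ lies in $H_{-\rho,0}$, with the norm
$\abs{\psi}_{-\rho,1}:=\abs{\psi'}_{-\rho,0}$. Its dual space is $H_{\rho,-1}$,
with norm $\abs{\cdot}_{\rho,-1}$. The \emph{time derivative} is
\[
  \partial_{0,\rho}:H_{\rho,0}\to H_{\rho,-1},\qquad
  (\partial_{0,\rho}u)(\psi):=-\langle u,\psi'\rangle_{0,0}.
\]
Finally, $\D^+$ is the space of smooth functions that vanish for all large $t$
and have a derivative of some order in $\D$.
\end{defn}

These are the objects of \cite{KPSTW}, where the spaces are written
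$H_{\rho,k}(\R)\otimes H$, $\mathring C_\infty(\R;H)$ and
$\mathring C_\infty^+(\R;H)$. Note that $\abs{\cdot}_{-\rho,1}$ is a norm
because $H_{-\rho,0}$ contains no non-zero constant. Elements of $\D^+$ are
polynomials near $-\infty$, so $\D^+\subseteq H_{-\rho,1}$ for every $\rho>0$.
For $\phi\in\D$ we set
\[
  (J\phi)(t):=\int_t^\infty\phi(r)\,dr,
  \qquad\text{so that}\quad J\phi\in\D^+\quad\text{and}\quad -(J\phi)'=\phi.
\]

\begin{lem}\label{lem:der}
Let $\rho>0$. Then $\D^+$ is dense in $H_{-\rho,1}$, and $\partial_{0,\rho}$ is
an additive isometric bijection of $H_{\rho,0}$ onto $H_{\rho,-1}$. Moreover,
\begin{equation}\label{eq:prim}
  \langle\partial_{0,\rho}^{-1}f,\phi\rangle_{0,0}=f(J\phi)
  \qquad(f\in H_{\rho,-1},\ \phi\in\D).
\end{equation}
\end{lem}

\begin{proof}
By the definition of the norm, $\psi\mapsto-\psi'$ is an isometry of
$H_{-\rho,1}$ into $H_{-\rho,0}$. It maps $J\D\subseteq\D^+$ onto the dense
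subspace $\D$. Hence $\D^+$ is dense in $H_{-\rho,1}$, and each
$f\in H_{\rho,-1}$ has the form $f(\psi)=\ell(-\psi')$ for exactly one
continuous linear functional $\ell$ on $H_{-\rho,0}$, which has the same norm
as $f$. By the Riesz representation theorem, $\ell=\langle g,\cdot\rangle_{0,0}$
for exactly one $g\in H_{\rho,0}$, and $\abs{g}_{\rho,0}$ is the norm of
$\ell$. So $f=\partial_{0,\rho}g$ for exactly one $g$, and
$\abs{g}_{\rho,0}=\abs{f}_{\rho,-1}$. Additivity is clear, and $\psi=J\phi$
gives \eqref{eq:prim}.
\end{proof}

\section{Solution Theory}\label{sec:sol}

Let $F$ map $\D$ into the space of linear functionals on $\D^+$. It costs
nothing to consider the weights one at a time.

\begin{defn}
A number $\rho>0$ is \emph{admissible} for $F$ if \eqref{eq:est} holds for some
$K>0$ and $s\in(0,1)$, which may depend on $\rho$.
\end{defn}

Let $\rho$ be admissible. By \eqref{eq:est} and the density of $\D^+$, each
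$F(u)$ extends to an element of $H_{\rho,-1}$, and
$\abs{F(u)-F(w)}_{\rho,-1}\le s\abs{u-w}_{\rho,0}$. Thus $F$ has a continuous
extension $F_\rho:H_{\rho,0}\to H_{\rho,-1}$. By Lemma~\ref{lem:der} the mapping
$P_\rho:=\partial_{0,\rho}^{-1}F_\rho$ satisfies
\begin{equation}\label{eq:contr}
  \abs{P_\rho u-P_\rho w}_{\rho,0}\le s\abs{u-w}_{\rho,0}
  \qquad(u,w\in H_{\rho,0}),
\end{equation}
and $\partial_{0,\rho}u=F_\rho(u)$ is equivalent to $u=P_\rho u$.

For $u,\phi\in\D$, formula \eqref{eq:prim} gives
$\langle P_\rho u,\phi\rangle_{0,0}=F(u)(J\phi)$, and the right-hand side does
not involve $\rho$. A locally integrable function is determined by its
integrals against $\D$. So for $u\in\D$ the function $P_\rho u$ is the same for
all admissible $\rho$, and we denote it by $Pu$.

\begin{thm}[Picard--Lindel\"of]\label{thm:PL}
For each admissible $\rho$ the equation $\partial_{0,\rho}u=F_\rho(u)$ has
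exactly one solution $u\in H_{\rho,0}$. This solution is the same for all
admissible $\rho$.
\end{thm}

\begin{proof}
Let $\rho$ and $\eta$ be admissible, possibly equal, and let $s<1$ serve for
both. Consider the Hilbert space
\[
  X:=L^2(e^{-2\rho t}+e^{-2\eta t})=H_{\rho,0}\cap H_{\eta,0},\qquad
  \abs{u}_X^2=\abs{u}_{\rho,0}^2+\abs{u}_{\eta,0}^2 .
\]
Then $P$ maps $\D$ into $X$. Squaring \eqref{eq:contr} for $\rho$ and for
$\eta$ and adding, we get $\abs{Pu-Pw}_X\le s\abs{u-w}_X$ for $u,w\in\D$. So $P$
extends to a strict contraction of $X$, which has a fixed point $u$. Choose
$u_n\in\D$ with $u_n\to u$ in $X$; then $Pu_n\to u$ in $X$. Both limits also
hold in $H_{\rho,0}$ and in $H_{\eta,0}$, whence $P_\rho u=u=P_\eta u$. By
\eqref{eq:contr}, neither $P_\rho$ nor $P_\eta$ has another fixed point.
\end{proof}

This proves parts (a) and (b) of Theorem~\ref{thm:main}.

\begin{rem}
\begin{enumerate}[(a)]
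\item The statement of \cite[Theorem 4.6]{KPSTW} also allows $\rho=\rho_0$.
This presupposes that $F_{\rho_0}$ is defined, and hence that the first
estimate in \eqref{eq:est} holds at $\rho_0$. The second follows on letting
$\rho\downarrow\rho_0$ with $u,w,\psi$ fixed. So $\rho_0$ is then admissible,
and this case is covered.
\item Continuous dependence on the right-hand side is immediate as well. Let
$A,B:H_{\rho,0}\to H_{\rho,-1}$, where $A$ has Lipschitz constant $s<1$. If
$\partial_{0,\rho}u=A(u)$ and $\partial_{0,\rho}v=B(v)$, then
\[
  \abs{u-v}_{\rho,0}=\abs{A(u)-B(v)}_{\rho,-1}
  \le s\abs{u-v}_{\rho,0}+\abs{A(v)-B(v)}_{\rho,-1}.
\]
This gives \cite[Theorem 3.6]{KPSTW}, with the smaller of the two Lipschitz
constants in place of their mean.
\end{enumerate}
\end{rem}

\section{Causal Solution Operators}\label{sec:caus}

For $a\in\R$ let $\chi_a$ denote multiplication by the characteristic function
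of $\R_{<a}$.

\begin{defn}
A mapping $W:H_{\rho,0}\to H_{\rho,0}$ is \emph{causal} if
$\chi_aW(u+h)=\chi_aW(u)$ for all $a\in\R$ and all $u,h\in H_{\rho,0}$ with
$\chi_ah=0$. Equivalently, $\chi_aW=\chi_aW\chi_a$ for all $a\in\R$.
\end{defn}

\begin{thm}\label{thm:caus}
Suppose that there are arbitrarily large admissible numbers for $F$. Then
$P_\rho=\partial_{0,\rho}^{-1}F_\rho$ is causal for every admissible $\rho$.
\end{thm}

\begin{proof}
Both sides of the identity $\chi_aP_\rho(u+h)=\chi_aP_\rho u$ are continuous in
$u$ and $h$. So we may assume that $u,h\in\D$ and $\supp h\subseteq\R_{>a}$.
Let $\eta$ be admissible. Since $e^{-2\eta(t-a)}\ge1$ for $t<a$, the estimate
\eqref{eq:contr} for $\eta$ gives
\begin{align*}
  \int_{-\infty}^a\abs{P(u+h)-Pu}^2\,dt
  &\le e^{2\eta a}\abs{P(u+h)-Pu}_{\eta,0}^2\\
  &\le\int_a^\infty\abs{h(t)}^2e^{-2\eta(t-a)}\,dt
  \le\frac{\sup\abs{h}^2}{2\eta}.
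\end{align*}
Let $\eta\to\infty$.
\end{proof}

It follows that a function which satisfies the equation up to time $a$ agrees
with the solution up to time $a$.

\begin{thm}\label{thm:solcaus}
In the situation of Theorem~\ref{thm:caus}, let $u$ be the solution, let $\rho$
be admissible and let $a\in\R$. If $v\in H_{\rho,0}$ satisfies
$\chi_av=\chi_aP_\rho v$, then $\chi_av=\chi_au$.
\end{thm}

\begin{proof}
By causality and \eqref{eq:contr},
\[
  \abs{\chi_a(u-v)}_{\rho,0}
  =\abs{\chi_a(P_\rho\chi_au-P_\rho\chi_av)}_{\rho,0}
  \le s\abs{\chi_a(u-v)}_{\rho,0}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:caus} gives part (c) of Theorem~\ref{thm:main}. For part (d),
let $v$ be the solution for $G$. Then
$\chi_av=\chi_a\partial_{0,\rho}^{-1}G_\rho(v)=\chi_aP_\rho v$, and
Theorem~\ref{thm:solcaus} applies. The proof of Theorem~\ref{thm:main} is
complete.

\section{Applications}\label{sec:app}

The bound $1/\rho$ for the inverse of the derivative, with which the earlier
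proofs begin, enters only when \eqref{eq:est} is checked in examples. There it
suffices to have it for $\psi\in\D^+$. Integrating the derivative of
$\abs{\psi(t)}^2e^{2\rho t}$ over $\R$ gives
$\rho\abs{\psi}_{-\rho,0}^2=-\operatorname{Re}\int_\R\langle\psi,\psi'\rangle
e^{2\rho t}\,dt$, and therefore
\begin{equation}\label{eq:poinc}
  \abs{\psi}_{-\rho,0}\le\rho^{-1}\abs{\psi}_{-\rho,1}.
\end{equation}

\begin{example}[Retarded and neutral equations]
Let $\Phi,\Psi:\D\to\bigcap_{\rho>\rho_0}H_{\rho,0}$ have Lipschitz constants
$L$ and $q<1$, respectively, in each of the norms $\abs{\cdot}_{\rho,0}$ with
$\rho>\rho_0$. The equation $(u-\Psi(u))'=\Phi(u)$ corresponds to
\[
  F(u)(\psi):=\langle\Phi(u),\psi\rangle_{0,0}-\langle\Psi(u),\psi'\rangle_{0,0}.
\]
By \eqref{eq:poinc}, the estimates \eqref{eq:est} hold with constant
$q+L/\rho$. Hence every $\rho>\max\{\rho_0,L/(1-q)\}$ is admissible, and
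Theorems \ref{thm:PL}, \ref{thm:caus} and \ref{thm:solcaus} apply. The case
$\Psi=0$ is that of function-valued right-hand sides.

For instance, let $f:H\times H\to H$ be Lipschitz continuous with $f(0,0)=0$,
let $C$ be a bounded linear operator in $H$, and let $\tau>0$ and $u_0\in H$.
Taking $\Phi(u)=f(u,u(\cdot-\tau))$ and
$\Psi(u)=Cu(\cdot-\tau)+\chi_{\R_{>0}}u_0$, we obtain
\[
  \bigl(u-Cu(\cdot-\tau)\bigr)'=f\bigl(u,u(\cdot-\tau)\bigr)+\delta\,u_0 .
\]
Here $q=\lVert C\rVert e^{-\rho_0\tau}$, which is less than $1$ for large
$\rho_0$.
\end{example}

\begin{example}[Independence of the weight without causality]
Let $H=\R$ and $g\in\D$, and set
$F(u)(\psi):=-\langle e^{-1}u(\cdot+1)+g,\psi'\rangle_{0,0}$. Then
$Pu=e^{-1}u(\cdot+1)+g$ has best Lipschitz constant $e^{\rho-1}$ in
$H_{\rho,0}$, so the admissible numbers form the interval $(0,1)$. No $P_\rho$
is causal. Nevertheless Theorem~\ref{thm:PL} shows that the solution is the
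same for all $\rho\in(0,1)$.
\end{example}

\begin{rem}
Theorem~\ref{thm:main} contains the contraction mapping theorem in $H$, so some
fixed point argument has to remain in any proof. Indeed, for a strict
contraction $T:H\to H$ put
$F(u)(\psi):=-\int_0^1\langle T(u(t)),\psi'(t)\rangle\,dt$. Then \eqref{eq:est}
holds for all $\rho>0$ with the same $s$, and the solution satisfies
$u(t)=T(u(t))$ for almost every $t\in(0,1)$.
\end{rem}

\end{document}
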